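\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Surplus representations of additive complements]
{Surplus representations of additive complements of $r$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additive complement, squares, $r$-th powers, pigeonhole principle}
\subjclass[2010]{11B13, 11B75}

\begin{abstract}
Suppose that every large integer is the sum of an $r$-th power and an element of a given set, and let $f_r(n)$ count the representations of $n$ in this form. Ding, Krause, S\'andor, Sun and Zhang proved that $\sum_{n\le N}f_r(n)-N$ is $\gg_r N^{1-1/r}$ for all $r\ge2$, and at least $N^{3/4-o(1)}$ for $r=2$. We give short proofs of both results. For the squares we use only the pigeonhole principle and two ways of writing $8ab$ as a difference of squares, and we obtain the stronger bound
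$$
\sum_{n\le N}f_2(n)-N\gg N^{3/4}.
$$
Combined with an inequality of Katz and Tao, the same argument raises the exponent to $11/14$.
\end{abstract}
\maketitle

\section{Introduction}
Write $\mathbb{N}=\{1,2,3,\dots\}$. Given $\mathscr{S}\subset\mathbb{N}$, we say that $\mathscr{W}\subset\mathbb{N}$ is an {\it additive complement} of $\mathscr{S}$ when
$$
f_{\mathscr{S},\mathscr{W}}(n)=\#\big\{(w,s)\in\mathscr{W}\times\mathscr{S}: w+s=n\big\}
$$
is positive for all but finitely many $n\in\mathbb{N}$. We shorten this notation to $f_r(n)$ when $\mathscr{S}=\{1^r,2^r,3^r,\dots\}$. If $\mathscr{S}(x)$ and $\mathscr{W}(x)$ count the elements of the two sets up to $x$, then
\begin{equation}\label{eq:trivial}
\mathscr{W}(x)\mathscr{S}(x)\ge x-O(1).
\end{equation}
Thus a complement of the squares has at least $(1-o(1))\sqrt{x}$ elements up to $x$. Answering a question of Erd\H os \cite{Erdos}, Moser \cite{Moser} showed that the constant $1$ can be increased. Cilleruelo \cite{Cilleruelo}, Habsieger \cite{Habsieger}, and Balasubramanian and Ramana \cite{BR} reached $4/\pi$. This is the constant at which $f_2$ has mean value $1$, so further progress is tied to the following question of Ruzsa \cite{Ruzsa}.

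\begin{problem}[Ruzsa]\label{pro:1}
Can $\sum_{n\le N}f_2(n)-N$ be $o(N)$ for some additive complement of the squares?
\end{problem}

A conjecture of Cilleruelo \cite{Cilleruelo} predicts a negative answer, for higher powers as well. For the squares, Chen and Fang \cite{CF} obtained the lower bound $\gg N^{1/4}\log N$, and Ding, Sun, Wang and Xia \cite{DSWX} obtained $0.193N^{1/2}$. The strongest earlier results that we know of are the two theorems of Ding, Krause, S\'andor, Sun and Zhang \cite{DKSSZ}. The first concerns all sets that grow like the $r$-th powers. We reprove it with an explicit constant and for real $r$.

\begin{theorem}\label{thm:1}
Let $r>1$ and $c>0$, and suppose that $\mathscr{S}\subset\mathbb{N}$ satisfies $\mathscr{S}(x)\sim cx^{1/r}$ as $x\to\infty$. If $\mathscr{W}$ is an additive complement of $\mathscr{S}$ and $N$ is sufficiently large, then
$$
\sum_{n\le N}f_{\mathscr{S},\mathscr{W}}(n)-N\ge\frac{N^{1-1/r}}{12ce^{5r}}.
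$$
\end{theorem}

\begin{corollary}
For each integer $r\ge2$, every additive complement of the $r$-th powers satisfies $\sum_{n\le N}f_r(n)-N\gg_r N^{1-1/r}$ for large $N$.
\end{corollary}

The second theorem of \cite{DKSSZ} is particular to the squares. It states that
\begin{equation}\label{eq:old}
\sum_{n\le N}f_2(n)-N\gg\frac{N^{3/4}}{\sqrt{T(N)}}=N^{3/4-o(1)},
\end{equation}
where $T(N)$ is the largest number of divisors of a positive integer up to $N$. Its proof combines a second-moment estimate for a truncated representation function, Ford's theorem \cite{Ford} on the multiplication table, and a lemma on bipartite graphs with bounded codegrees. Our main purpose is to give a direct counting proof that needs none of these. It also removes the factor $\sqrt{T(N)}$.

\begin{theorem}\label{thm:main}
If $\mathcal{W}$ is an additive complement of the squares and $N$ is sufficiently large, then
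$$
\sum_{n\le N}f_2(n)-N\ge\frac{N^{3/4}}{700}.
$$
\end{theorem}

Since $T(N)\ge1$, this contains \eqref{eq:old}, and hence also \cite[Corollary 2]{DKSSZ}. The proofs of Theorems \ref{thm:1} and \ref{thm:main} are independent of each other and quote no other result. In Section \ref{sec:final}, which is not needed for either of them, we improve the exponent $3/4$ to $11/14$.

Our arguments have the following debts. For Theorem \ref{thm:1} we keep the central idea of \cite{DKSSZ}, that the divergence of the harmonic series forces small differences $s-w$ to coincide. A similar idea appears in Erd\H os' theorem on infinite Sidon sets (see \cite[Chapter II]{HR}). We replace the second moment by a deletion step, and we avoid the blocks and Abel summations by listing the remaining elements in order.

For Theorem \ref{thm:main} we start from \cite{DSWX}, where $\mathcal{W}$ is split into residue classes to a single modulus $4a\asymp\sqrt N$ and the identity $4ab=(a+b)^2-(a-b)^2$ is applied in each class. That argument refines one of Chen and Fang \cite{CF}, who used several solutions of $x^2-y^2=w-w'$ to gain a logarithm. The new point is to let the modulus vary, and to observe that two solutions together determine it. The resulting count is an instance of the ``two-slice'' argument from the Kakeya problem (see \cite[Section 3]{KT2}).

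All our proofs count the same objects. Given $N$, call $(w,s)\in\mathscr{W}\times\mathscr{S}$ a {\it surplus pair} if
$$
w+s=w'+s'\le N\quad\text{for some }(w',s')\in\mathscr{W}\times\mathscr{S}\text{ with }w'<w,
$$
and let $R$ be the number of surplus pairs. Each representable $n\le N$ has exactly one representation that is not surplus, so
\begin{equation}\label{eq:R}
\sum_{n\le N}f_{\mathscr{S},\mathscr{W}}(n)-N=R-O(1).
\end{equation}

\section{Proof of Theorem \ref{thm:1}}
\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $\beta=1-1/r$, $K=e^{5r}$, and $x_j=(2cj)^{1/\beta}$ for real $j>0$. Define $J$ by $x_{KJ}=N/3$, and let $L=x_J$. Thus
$$
J=\frac{(N/3)^{\beta}}{2cK},\qquad L=\frac{N}{3K^{1/\beta}}.
$$
By \eqref{eq:R} and $3^\beta<3$, it is enough to show that $R>J/2$ for large $N$.

Suppose that $R\le J/2$. Delete from $\mathscr{W}$ the first coordinate of every surplus pair, and let $v_1<v_2<\cdots$ be the remaining elements. From now on, $i$ and $j$ run over the integers in $[J,KJ]$. By \eqref{eq:trivial} we have $\mathscr{W}(x_j)\ge(2-o(1))j\ge j+R$, and therefore
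$$
v_j\le x_j\le N/3,\qquad v_j+L\le 2x_j\le 2N/3.
$$
It follows that the sets
$$
E_j=\{s-v_j: s\in\mathscr{S}\}\cap[1,L]
$$
are pairwise disjoint. Indeed, if $s-v_i=s'-v_j\le L$ with $i<j$, then $v_j+s=v_i+s'\le N$, and $v_j$ would have been deleted.

Uniformly for $0\le x\le N$ we have $\mathscr{S}(x)=cx^{1/r}+o(N^{1/r})$. The mean value theorem now gives
$$
|E_j|=\mathscr{S}(v_j+L)-\mathscr{S}(v_j)
\ge\frac{cL}{r(2x_j)^{\beta}}-o(N^{1/r})
\ge\frac{L}{4rj}-o(N^{1/r}).
$$
Summing over the $O(N^\beta)$ values of $j$, we find that
$$
L\ge\sum_{J\le j\le KJ}|E_j|\ge\frac{L\log K}{4r}-o(N)=\frac54L-o(N).
$$
This is impossible for large $N$, because $L/N$ is a positive constant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=\lfloor\sqrt N/300\rfloor$, and let $B$ consist of the $32A$ smallest elements of $\mathcal{W}$. For large integers $M$, \eqref{eq:trivial} gives $\mathcal{W}(M^2)>M-1$, that is, $\mathcal{W}(M^2)\ge M$. Hence $B\subset[1,(32A)^2]$. For $w\in B$ define
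\begin{align*}
I_w&=\big\{a\in\mathbb{N}\cap(A,2A]: 8a\mid w-w'\text{ for some }w'\in B\text{ with }w'<w\big\},\\
D_w&=\{0\}\cup\big\{m\in\mathbb{Z}\setminus\{0\}: (w,m^2)\text{ is a surplus pair}\big\}.
\end{align*}
An integer $a\in(A,2A]$ lies in $I_w$ unless $w$ is the least element of $B$ in its class modulo $8a$. This excludes at most $8a\le16A$ of the $32A$ elements $w$, so
\begin{equation}\label{eq:pigeon}
\sum_{w\in B}|I_w|\ge16A^2.
\end{equation}

Fix $w\in B$. For each $a\in I_w$, choose $w'\in B$ and $b\in\mathbb{N}$ with $w-w'=8ab$. Then $b\le(32A)^2/(8a)<128A$, and
\begin{align*}
w+(2a-b)^2&=w'+(2a+b)^2,\\
w+(a-2b)^2&=w'+(a+2b)^2.
\end{align*}
Both left-hand sides are at most $(32A)^2+(256A)^2\le N$. Hence $x=2a-b$ and $y=a-2b$ both lie in $D_w$. The pair $(x,y)$ determines $a$, because $2x-y=3a$. Therefore
\begin{equation}\label{eq:two}
|I_w|\le|D_w|^2.
\end{equation}
As also $|I_w|\le A$, we get $|I_w|\le\sqrt A\,|D_w|$. Inserting this into \eqref{eq:pigeon} gives
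$$
16A^{3/2}\le\sum_{w\in B}|D_w|\le 2R+32A.
$$
Thus $R\ge8A^{3/2}-16A$. Since $8/300^{3/2}>1/700$, the theorem follows from \eqref{eq:R}.
\end{proof}

\section{Final remarks}\label{sec:final}
The inequality \eqref{eq:two} uses two factorizations of $w-w'$. With four factorizations we can replace it by the following result of Katz and Tao \cite[Theorem 1.1]{KT}.

\begin{lemma}[Katz and Tao]\label{lem:KT}
Let $G\subset\mathbb{Z}^2$ be finite. If each of $x$, $y$, $x+y$ and $x+2y$ takes at most $k$ values as $(x,y)$ runs over $G$, then $x-y$ takes at most $k^{7/4}$ values.
\end{lemma}

\begin{theorem}\label{thm:3}
If $\mathcal{W}$ is an additive complement of the squares and $N$ is sufficiently large, then
$$
\sum_{n\le N}f_2(n)-N\gg N^{11/14},
$$
with an absolute implied constant.
\end{theorem}

\begin{proof}
We shall use the identities
\begin{equation}\label{eq:squares}
47^2+23^2=2\cdot37^2,\qquad 47^2+2\cdot23^2=3\cdot33^2.
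\end{equation}
Put $Q=23\cdot33\cdot37\cdot47$ and $A=\lfloor\sqrt N/(75Q^2)\rfloor$. Let $B$ consist of the $16QA$ smallest elements of $\mathcal{W}$, so that $B\subset[1,(16QA)^2]$. Define $I_w$ and $D_w$ as in Section \ref{sec:main}, with the modulus $4Qa$ in place of $8a$. Each $a$ now excludes at most $8QA$ elements of $B$, whence
\begin{equation}\label{eq:pigeon2}
\sum_{w\in B}|I_w|\ge8QA^2.
\end{equation}

Fix $w\in B$. For each $a\in I_w$, choose $w'\in B$ and $b\in\mathbb{N}$ with $w-w'=4Qab$; then $b<64QA$. For every positive divisor $t$ of $Q$, the integer $m_t=ta-Qb/t$ satisfies
$$
w'+(ta+Qb/t)^2=w+m_t^2\le(16QA)^2+(64Q^2A)^2\le N,
$$
and so $m_t\in D_w$. Assign to $a$ the point $(x,y)$ given by
$$
x=47m_{47}=47^2a-Qb,\qquad y=23m_{23}=23^2a-Qb.
$$
Using \eqref{eq:squares}, we find that
$$
x+y=74m_{37},\qquad x+2y=99m_{33},\qquad x-y=1680a.
$$
Lemma \ref{lem:KT}, applied to these points with $k=|D_w|$, yields $|I_w|\le|D_w|^{7/4}$. As $|I_w|\le A$, it follows that $|I_w|\le A^{3/7}|D_w|$. Now \eqref{eq:pigeon2} gives
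$$
8QA^{11/7}\le\sum_{w\in B}|D_w|\le2R+16QA,
$$
and \eqref{eq:R} completes the proof.
\end{proof}

These bounds do not settle Problem \ref{pro:1}.

\end{document}
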